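\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{A short proof of the mean-field limit for the\\ Vlasov-Poisson-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Liu and Pickl on $N$ particles in $\RR^3$ with velocity noise and a regularized Coulomb or gravitational force. For a blob size $N^{-\delta}$ with $\frac13\le\delta<\frac12$, all particles stay within $N^{2\delta-1+o(1)}$ of their mean-field trajectories on any bounded time interval, with probability at least $1-N^{-\alpha}$ for any $\alpha>0$. This contains their estimate, which requires $\delta<\frac{19}{54}$. The main step applies Girsanov's theorem to about $\log N$ particles at a time, and shows that the interacting particles cluster no more than independent ones. No transition density estimates, time discretization or analysis of collisions are needed.
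\end{abstract}

\section{Introduction}

A plasma or a self-gravitating cloud in a random environment can be modeled by $N$ particles which obey Newton's law and receive independent Brownian kicks. With positions $x_i\in\RR^3$ and velocities $v_i\in\RR^3$, the equations of motion are
\begin{equation}\label{IBM}
dx_i=v_i\,dt,\qquad dv_i=\frac1{N-1}\sum_{j\ne i}k(x_i-x_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad k(x)=a\frac{x}{|x|^3}.
\end{equation}
Here $\sigma>0$, and $a\in\RR$ may have either sign. For large $N$ one expects the phase space density to follow the Vlasov-Poisson-Fokker-Planck (VPFP) equations
\begin{equation}\label{VPFP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\sigma\Delta_vf,\qquad E_t=k\ast\rho_t,\qquad \rho_t=\int_{\RR^3}f_t\,dv,\qquad f|_{t=0}=f_0.
\end{equation}

For Lipschitz forces this mean-field limit is classical \cite{BH,Dob,Sz}. Singular forces are often smoothed at a scale $N^{-\delta}$, and one then tries to take $\delta$ large. For $\sigma=0$, Hauray and Jabin \cite{HJ} and Boers and Pickl \cite{BP} treated forces weaker than Coulomb's, and Lazarovici and Pickl \cite{LP} reached the Coulomb force for $\delta<\frac13$. By classifying collisions, Gra{\ss} \cite{Gr} obtained $\delta<\frac7{18}$, and Feistl-Held and Pickl \cite{FP} obtained $\delta<\frac5{12}$ with a trajectory error $N^{-1/6}$. For $\sigma>0$, Carrillo, Choi and Salem \cite{CCS} covered $\delta<\frac13$. Huang, Liu and Pickl \cite{HLP}, building on \cite{CP}, used the noise to go below the interparticle distance $N^{-1/3}$ while keeping an error close to $N^{-1/3}$ for every particle. Their theorem was later an input to the entropy estimates of \cite{CJPW}.

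The cut-off has recently been removed for the repulsive force. Feng and Wang \cite{FW} did this for short times, using the hierarchy estimates of \cite{BJS}, and Jiang and Wu \cite{JW} did it on every finite interval. These results concern marginals. They do not bound the largest deviation among the $N$ trajectories, and they do not cover attraction. The path space entropy method of \cite{HZZ} requires a locally square integrable force.

The purpose of this paper is a simpler proof of the trajectory estimate of \cite{HLP}. The original proof, which is the only one we know, splits the force at a second scale, restarts an auxiliary process on a time grid, counts possible collision partners, and estimates differences of hypoelliptic transition densities. We replace all of this by one change of measure. The new argument also works for every $\delta<\frac12$.

Several ingredients come from earlier work. The comparison in the maximum norm, with a local Lipschitz bound and the weight $\sqrt{\log N}$, is due to \cite{BP,LP}, and the division into consistency and stability follows \cite{HLP}. Girsanov transforms acting on only a few particles were used for singular interactions by Jabir, Talay and Toma\v{s}evi\'c \cite{JTT}; see also \cite{Tom}. Controlling a sum through products of distinct summands is a device of Schmidt, Siegel and Srinivasan \cite{SSS}. What we add is the kernel bound \eqref{twopoint} with its cap at height $N$, and the observation that a drift of squared $L^2(0,T)$ norm $1/\log N$ can be removed from $\log N$ particles at the cost of a constant factor per particle.

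Section \ref{intro1} introduces the particle system, Section \ref{intro2} records what we need about \eqref{VPFP}, and Section \ref{intro3} states the results.

\subsection{The microscopic particle system}\label{intro1}

Fix $0\le\psi\in C^2(\RR^3)$ supported in the unit ball with $\int\psi=1$, and put
\[
\psi^N_\delta(x)=N^{3\delta}\psi(N^\delta x),\qquad k^N=k\ast\psi^N_\delta .
\]
For each $N$ the kernel $k^N$ is bounded and Lipschitz. We work on a filtered probability space $(\Omega,\F,(\F_t),\PP)$ with independent $(\F_t)$-Brownian motions $B_1,\dots,B_N$ in $\RR^3$ and an $\F_0$-measurable initial state $\Phi_0$ of law $f_0^{\otimes N}$. The particle trajectory $\Phi_t=(X_t,V_t)=(x_i^t,v_i^t)_{i\le N}$ solves
\begin{equation}\label{particles}
dx_i^t=v_i^t\,dt,\qquad dv_i^t=(K^N(X_t))_i\,dt+\sqrt{2\sigma}\,dB_i^t,\qquad (K^N(X))_i:=\frac1{N-1}\sum_{j\ne i}k^N(x_i-x_j).
\end{equation}
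Let $f^N$ solve \eqref{VPFP} with $k^N$ in place of $k$. Write $\rho^N_t$ for its spatial density and $E^N_t=k^N\ast\rho^N_t$ for its field.

\subsection{Classical solutions of the VPFP system}\label{intro2}

We make the same assumption as \cite{HLP}.

\begin{assu}\label{assum}
The probability density $f_0$ vanishes for $|v|>Q_v$. For some $m_0>6$, both $f_0$ and $(1+|v|^2)^{m_0/2}f_0$ belong to $W^{1,1}\cap W^{1,\infty}(\RR^6)$.
\end{assu}

The following result is due to Victory and O'Dwyer \cite{VO} and Bouchut \cite{Bou}; see also \cite[Theorem 2.1]{HV}.

\begin{thm}\label{existence}
Under Assumption \ref{assum}, for every $T>0$ the system \eqref{VPFP} has a unique classical solution on $[0,T]$, and $t\mapsto E_t$ is continuous from $[0,T]$ to $W^{1,\infty}(\RR^3)$.
\end{thm}

The particle estimates use only one property of the regularized equation, namely the first bound below.

\begin{proposition}\label{density}
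Under Assumption \ref{assum}, for every $T>0$ there is a constant $C_{f_0}$ such that for all $N$, all $\delta\in[\frac13,\frac12)$ and all $t\in[0,T]$,
\begin{equation}\label{rho}
\norm{\rho^N_t}_\infty\le C_{f_0},\qquad \norm{E^N_t-E_t}_\infty\le C_{f_0}N^{-\delta}.
\end{equation}
\end{proposition}

In \cite[Section 1.2]{HLP} the uniform bound on $\rho^N$ is stated without proof, as part of the regularity theory encoded in the constant $C_{f_0}$. For completeness we deduce it from Theorem \ref{existence} in Appendix \ref{app}.

\subsection{The main results}\label{intro3}

The mean-field trajectory $\Psi_t=(\overline X_t,\overline V_t)$ starts from $\Psi_0=\Phi_0$ and is driven by the same Brownian motions:
\begin{equation}\label{mean}
d\overline x_i^t=\overline v_i^t\,dt,\qquad d\overline v_i^t=E^N_t(\overline x_i^t)\,dt+\sqrt{2\sigma}\,dB_i^t .
\end{equation}
Its $N$ components are independent, each with law $f^N_t$ at time $t$. We write $|X|_\infty=\max_i|x_i|$, $(\overline K^N_t(X))_i=E^N_t(x_i)$, and
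\[
\norm{\Phi_t-\Psi_t}_\infty:=\sqrt{\log N}\,|X_t-\overline X_t|_\infty+|V_t-\overline V_t|_\infty .
\]
The data $a,\sigma,\psi$ of the model are fixed, and all constants may depend on them.

\begin{thm}\label{main}
Let $f_0$ satisfy Assumption \ref{assum}, and let $T,\alpha>0$ and $\delta_0<\frac12$. There are a constant $C_\alpha$, depending only on $\alpha$, $T$ and $C_{f_0}$, and an integer $N_0$, depending also on $\delta_0$, such that for all $N\ge N_0$ and $\frac13\le\delta\le\delta_0$,
\[
\PP\Big(\max_{t\in[0,T]}\norm{\Phi_t-\Psi_t}_\infty\le N^{2\delta-1}e^{C_\alpha\sqrt{\log N}}\Big)\ge1-N^{-\alpha}.
\]
\end{thm}

The first assertion of the next corollary is the main theorem of Huang, Liu and Pickl \cite[Theorem 1.2]{HLP}.

\begin{cor}\label{corHLP}
Let $f_0$ satisfy Assumption \ref{assum}, let $T,\alpha>0$, and fix $0<\lambda_2<\frac13$. There are $\lambda_1\in(0,\frac{\lambda_2}3)$ and $N_0$, depending only on $\lambda_2$, $\alpha$, $T$ and $C_{f_0}$, such that
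\begin{equation}\label{HLPest}
\PP\Big(\max_{t\in[0,T]}\norm{\Phi_t-\Psi_t}_\infty\le N^{-\lambda_2}\Big)\ge1-N^{-\alpha}
\end{equation}
for all $N\ge N_0$ and all $\delta\in\big[\frac13,\min\{\frac{\lambda_1+3\lambda_2+1}6,\frac{1-\lambda_2}2\}\big)$. Moreover, \eqref{HLPest} holds for every $\delta\in[\frac13,\frac{1-\lambda_2}2)$ if $N_0$ may depend on $\delta$. In particular it then holds with any choice of $\lambda_1$.
\end{cor}

\begin{proof}
If $\delta_0<\frac{1-\lambda_2}2$, then $N^{2\delta_0-1}e^{C_\alpha\sqrt{\log N}}\le N^{-\lambda_2}$ for large $N$. So Theorem \ref{main} gives \eqref{HLPest} uniformly in $\delta\in[\frac13,\delta_0]$. For the first assertion take $0<\lambda_1<\min\{\frac{\lambda_2}3,2-6\lambda_2\}$ and $\delta_0=\frac{\lambda_1+3\lambda_2+1}6$. For the second take $\delta_0=\delta$.
\end{proof}

\begin{rmk}
Since $E$ is Lipschitz and $N^{-\delta}\le N^{2\delta-1}$, the second bound in \eqref{rho} and Gronwall's inequality allow us to replace $E^N$ by $E$ in \eqref{mean}. Only the constants in Theorem \ref{main} change. Thus the particles also follow $N$ independent trajectories whose law solves the unregularized system \eqref{VPFP}.
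\end{rmk}

\textbf{Strategy of the proof.} For $\delta\ge\frac13$ the error $N^{2\delta-1}$ that we aim at is at least the blob size. The positions $\overline X_t$ therefore do not tell us which true particles are close together, and we need direct information on $X_t$.

$\bullet$ An elementary inequality bounds $K^N(X_t)-K^N(\overline X_t)$ in terms of the empirical averages of $\min\{|x|^{-3},N\}$ over the two configurations. For independent particles these averages are $O(\log N)$.

$\bullet$ Such an average is controlled by the joint laws of about $\log N$ particles. As long as the true force is close to the mean field, Girsanov's theorem compares these laws with those of independent particles. Hence the bound $O(\log N)$ also holds for $X_t$, up to a stopping time.

$\bullet$ Gronwall's inequality then bounds the distance of the trajectories. It also shows that the true force is much closer to the mean field than we required, so the stopping time equals $T$.

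\section{Preliminaries}

From now on $N\ge3$, $\frac13\le\delta<\frac12$, and
\[
m:=\lceil\log N\rceil\in[2,N-1],\qquad r:=N^{2\delta-1}.
\]
The letter $C$ denotes constants depending only on $T$ and $C_{f_0}$. For a random variable $A$ we write $\norm{A}_{L^m}=(\EE|A|^m)^{1/m}$. Since $N\le e^m$, any $N$ random variables satisfy
\begin{equation}\label{max}
\Big\|\max_{i\le N}|A_i|\Big\|_{L^m}\le\Big(\sum_{i\le N}\EE|A_i|^m\Big)^{1/m}\le e\max_{i\le N}\norm{A_i}_{L^m}.
\end{equation}

\subsection{A local Lipschitz bound}

Define
\[
\ell^N(x):=\min\{|x|^{-3},N\},\qquad (L^N(X))_i:=\frac1{N-1}\sum_{j\ne i}\ell^N(x_i-x_j).
\]

\begin{lem}\label{kernel}
For all $x,y\in\RR^3$ and $t\in[0,T]$,
\begin{gather}
|k^N(x)|\le C\min\{|x|^{-2},N^{2\delta}\},\label{size}\\
|k^N(x)-k^N(y)|\le C\,(r+|x-y|)\,\big(\ell^N(x)+\ell^N(y)\big),\label{twopoint}\\
\norm{\ell^N\ast\rho^N_t}_\infty\le Cm,\qquad \big\||k^N|^2\ast\rho^N_t\big\|_\infty\le CN^\delta.\label{conv}
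\end{gather}
\end{lem}

\begin{proof}
We have $|k^N(x)|\le CN^{3\delta}\int_{|z|\le N^{-\delta}}|x-z|^{-2}dz$. This is always at most $CN^{2\delta}$, and it is at most $C|x|^{-2}$ when $|x|\ge2N^{-\delta}$. This proves \eqref{size}.

For \eqref{twopoint} we may assume $|x|\le|y|$. If $|x|\le2N^{-1/3}$, then $\ell^N(x)\ge N/8$, and the left side is at most $CN^{2\delta}=CrN\le8Cr\ell^N(x)$. If $|x|>2N^{-1/3}$, we use the standard inequality
\[
|k(p)-k(q)|\le C|p-q|\,|p|^{-3},\qquad 0<|p|\le|q|.
\]
It follows from the mean value theorem when $|p-q|\le|p|/2$, and from $|k(p)|+|k(q)|\le2|a||p|^{-2}$ otherwise. For $|z|\le N^{-\delta}\le N^{-1/3}$, both $|x-z|$ and $|y-z|$ are at least $|x|/2$. Hence $|k(x-z)-k(y-z)|\le C|x-y|\ell^N(x)$, and we integrate against $\psi^N_\delta(z)\,dz$.

Finally, $\int_{|x|\le1}\ell^N=\frac{4\pi}3(1+\log N)$ and $\ell^N\le1$ outside the unit ball, while $\int|k^N|^2\le CN^\delta$ by \eqref{size}. Since $\rho^N_t$ is a probability density bounded by $C_{f_0}$, \eqref{conv} follows.
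\end{proof}

\subsection{Two laws of large numbers}

The first lemma is a form of Bernstein's inequality. The second, in the spirit of \cite{SSS}, needs no independence.

\begin{lem}\label{bernstein}
If $\zeta_1,\dots,\zeta_n$ are independent centered real random variables with $|\zeta_j|\le b$ and $\sum_j\EE\zeta_j^2\le b^2$, then $\norm{\sum_j\zeta_j}_{L^m}\le3mb$.
\end{lem}

\begin{proof}
Scale so that $b=1$, and put $S=\sum_j\zeta_j$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $\EE e^{\pm S}\le\prod_j(1+\EE\zeta_j^2)\le e$. Therefore $\EE|S|^m\le m!\,\EE(e^S+e^{-S})\le2e\,m!\le(3m)^m$.
\end{proof}

\begin{lem}\label{products}
Let $\xi_1,\dots,\xi_n$, with $n\ge m$, be random variables with values in $[0,1]$, and let $q>0$. If $\EE\prod_{j\in J}\xi_j\le q^m$ for every set $J$ of $m$ indices, then $\norm{\sum_j\xi_j}_{L^m}\le m+nq$.
\end{lem}

\begin{proof}
Put $S=\sum_j\xi_j$. If fewer than $m$ terms are deleted from this sum, what remains is at least $(S-m)_+$. Summing first over $j_m$, then over $j_{m-1}$, and so on, we get
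\[
\sum_{j_1,\dots,j_m\ \mathrm{distinct}}\xi_{j_1}\cdots\xi_{j_m}\ge(S-m)_+^m .
\]
The left side has expectation at most $n^mq^m$, and $S\le m+(S-m)_+$.
\end{proof}

\section{Proof of Theorem \ref{main}}

All moment bounds in this section are taken at a fixed time. This suffices because only time integrals enter the final argument.

\subsection{Consistency}

\begin{proposition}[Consistency]\label{consistency}
Let $R_t:=|K^N(\overline X_t)-\overline K^N_t(\overline X_t)|_\infty$. Then $\norm{R_t}_{L^m}\le Cmr$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Fix $i$ and one of the three coordinates. For $j\ne i$ let $\zeta_j$ be that coordinate of
\[
\frac1{N-1}\big(k^N(\overline x_i^t-\overline x_j^t)-E^N_t(\overline x_i^t)\big).
\]
Conditionally on $\overline x_i^t$, these variables are independent and centered. By \eqref{size} they are bounded by $Cr$. By \eqref{conv} their conditional variances sum to at most $CN^{\delta-1}$, which is at most $Cr^2$ because $\delta\ge\frac13$. Now apply Lemma \ref{bernstein} conditionally, sum over the three coordinates, and use \eqref{max}.
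\end{proof}

\subsection{Stability}

The key lemma says that a small adapted force cannot make the mean-field particles cluster, however it depends on the other particles. It is proved in Section \ref{prolem}.

\begin{lem}\label{key}
Let $g_1,\dots,g_N$ be progressively measurable $\RR^3$-valued processes with $\int_0^T|g_i^t|^2dt\le1/m$ almost surely for each $i$. Let $(\widetilde X_t,\widetilde V_t)$ start from $\Phi_0$ and solve
\begin{equation}\label{tilde}
d\widetilde x_i^t=\widetilde v_i^t\,dt,\qquad d\widetilde v_i^t=\big(E^N_t(\widetilde x_i^t)+g_i^t\big)dt+\sqrt{2\sigma}\,dB_i^t .
\end{equation}
Then $\big\||L^N(\widetilde X_t)|_\infty\big\|_{L^m}\le Cm$ for every $t\in[0,T]$.
\end{lem}

The true particles solve \eqref{tilde} with the perturbation $u^t:=K^N(X_t)-\overline K^N_t(X_t)$. We switch it off at the stopping time
\begin{equation}\label{tau}
\tau:=T\wedge\inf\Big\{t\in[0,T]:\ \max_i\int_0^t|u_i^s|^2ds\ge\frac1m\Big\}.
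\end{equation}
For the rest of this section, $\widetilde X$ is the solution of \eqref{tilde} with $g_i^t=u_i^t\mathbf 1_{\{t\le\tau\}}$. This choice satisfies the hypothesis of Lemma \ref{key}. Since $E^N_t$ is Lipschitz for fixed $N$, pathwise uniqueness gives $\widetilde X_t=X_t$ for $t\le\tau$. Put
\[
\Lambda_t:=m+|L^N(\widetilde X_t)|_\infty+|L^N(\overline X_t)|_\infty+R_t/r .
\]

\begin{proposition}[Stability]\label{stability}
There is a constant $C_1$, depending only on $T$ and $C_{f_0}$, with $\norm{\Lambda_t}_{L^m}\le C_1m$ for every $t\in[0,T]$. Moreover, for $t\le\tau$,
\begin{equation}\label{force}
|K^N(X_t)-\overline K^N_t(\overline X_t)|_\infty+|u^t|_\infty\le C\Lambda_t\big(r+|X_t-\overline X_t|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
The moment bound follows from Proposition \ref{consistency} and Lemma \ref{key}, the latter applied to $\widetilde X$ and, with $g=0$, to $\overline X$. Next, \eqref{twopoint} and \eqref{conv} give
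\begin{align*}
|K^N(X_t)-K^N(\overline X_t)|_\infty&\le C\big(|L^N(X_t)|_\infty+|L^N(\overline X_t)|_\infty\big)\big(r+|X_t-\overline X_t|_\infty\big),\\
|K^N(\overline X_t)-\overline K^N_t(\overline X_t)|_\infty&=R_t\le\Lambda_t\,r,\\
|\overline K^N_t(\overline X_t)-\overline K^N_t(X_t)|_\infty&\le Cm\big(r+|X_t-\overline X_t|_\infty\big).
\end{align*}
For $t\le\tau$ we have $X_t=\widetilde X_t$, so each line is bounded by the right side of \eqref{force}. The first two differences add up to $K^N(X_t)-\overline K^N_t(\overline X_t)$, and all three add up to $u^t$.
\end{proof}

\subsection{Convergence}

Since $m\ge2$, Jensen's inequality and Proposition \ref{stability} give
\[
\EE\Big[\Big(\frac1T\int_0^T\Lambda_t^2\,dt\Big)^{m/2}\Big]\le\frac1T\int_0^T\EE\Lambda_t^m\,dt\le(C_1m)^m .
\]
By Markov's inequality, the event
\[
\mathcal G:=\Big\{\frac1T\int_0^T\Lambda_t^2\,dt\le(e^\alpha C_1m)^2\Big\}
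\]
has probability at least $1-e^{-\alpha m}\ge1-N^{-\alpha}$. The rest of the argument is deterministic and takes place on $\mathcal G$. Constants $C_\alpha$ depend only on $\alpha$, $T$ and $C_{f_0}$. Set
\[
D_t:=\sqrt m\,\big(r+|X_t-\overline X_t|_\infty\big)+|V_t-\overline V_t|_\infty\ \ge\ \norm{\Phi_t-\Psi_t}_\infty .
\]
Subtract \eqref{mean} from \eqref{particles}; the Brownian motions cancel. Using \eqref{force} and $\sqrt m\le\Lambda_s/\sqrt m$, we obtain for $t\le\tau$
\begin{align*}
D_t&\le\sqrt m\,r+\int_0^t\Big(\sqrt m\,|V_s-\overline V_s|_\infty+|K^N(X_s)-\overline K^N_s(\overline X_s)|_\infty\Big)ds\\
&\le\sqrt m\,r+\frac C{\sqrt m}\int_0^t\Lambda_sD_s\,ds .
\end{align*}
On $\mathcal G$ we have $\int_0^T\Lambda_s\,ds\le Te^\alpha C_1m$, so Gronwall's inequality yields
\begin{equation}\label{gronwall}
\max_{t\le\tau}D_t\le\sqrt m\,r\,e^{C_\alpha\sqrt m}.
\end{equation}
Inserting this into \eqref{force} gives
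\[
\max_i\int_0^\tau|u_i^t|^2dt\le\frac Cm\,\max_{t\le\tau}D_t^2\int_0^T\Lambda_t^2\,dt\le C_\alpha m^2r^2e^{2C_\alpha\sqrt m}.
\]
Now $r\le N^{2\delta_0-1}$ is bounded by a negative power of $N$, whereas $m^3e^{2C_\alpha\sqrt m}=N^{o(1)}$. Hence the right side is smaller than $1/m$ for all $N\ge N_0$, with $N_0$ depending only on $\alpha$, $T$, $C_{f_0}$ and $\delta_0$. If $\tau<T$, the left side would equal $1/m$ by \eqref{tau}. Therefore $\tau=T$ on $\mathcal G$. Since $m\le2\log N$, \eqref{gronwall} is the estimate of Theorem \ref{main} after enlarging $C_\alpha$. \qed

\section{The proof of Lemma \ref{key}}\label{prolem}

We use Girsanov's theorem in the following form \cite[Section 3.5]{KS}. Let $B$ be an $(\F_t)$-Brownian motion in $\RR^d$, and let $\theta$ be progressively measurable with $\int_0^T|\theta_s|^2ds$ bounded by a constant. Then
\[
Z_t(\theta):=\exp\Big(\int_0^t\theta_s\cdot dB_s-\frac12\int_0^t|\theta_s|^2ds\Big)
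\]
is a martingale, and $B_t-\int_0^t\theta_s\,ds$ is an $(\F_t)$-Brownian motion on $[0,T]$ under $Z_T(\theta)\,\PP$. The identity $Z_t(\theta)^p=Z_t(p\theta)\exp\big(\frac{p(p-1)}2\int_0^t|\theta_s|^2ds\big)$ shows that
\begin{equation}\label{Zmom}
\EE Z_t(\theta)^p\le e^{p(p-1)\kappa/2}\qquad\text{if }\int_0^t|\theta_s|^2ds\le\kappa\text{ and }p\notin(0,1).
\end{equation}

Fix $t$ and $i$, and put $\xi_j:=\ell^N(\widetilde x_i^t-\widetilde x_j^t)/N\in[0,1]$ for $j\ne i$. Let $J$ be a set of $m$ indices different from $i$, and put $I:=J\cup\{i\}$ and $\Pi:=\prod_{j\in J}\xi_j$.

$\bullet$ \textit{Step 1: making $m+1$ particles independent.} Apply Girsanov's theorem to $(B_j)_{j\in I}$ with $\theta=-(g_j)_{j\in I}/\sqrt{2\sigma}$. By hypothesis,
\begin{equation}\label{cost}
\int_0^T|\theta_s|^2ds\le\frac{m+1}{2\sigma m}\le\frac1\sigma .
\end{equation}
Write $Z=Z_T(\theta)$ and $\QQ=Z\,\PP$. Under $\QQ$, the processes
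\[
\widetilde B_j^s=B_j^s+\frac1{\sqrt{2\sigma}}\int_0^sg_j^{s'}ds',\qquad j\in I,
\]
are independent Brownian motions, independent of $\F_0$. Also $\QQ=\PP$ on $\F_0$, so the initial data keep their law. For $j\in I$, equation \eqref{tilde} is the mean-field equation \eqref{mean} driven by $\widetilde B_j$, and this equation has a unique strong solution. Hence under $\QQ$ the positions $\widetilde x_j^t$, $j\in I$, are independent with density $\rho^N_t$. Conditioning on $\widetilde x_i^t$ and using \eqref{conv}, we get
\begin{equation}\label{underQ}
\EE[Z\Pi]=\EE_\QQ\Big[\Big(\frac{\ell^N\ast\rho^N_t(\widetilde x_i^t)}N\Big)^m\Big]\le\Big(\frac{C_2m}N\Big)^m
\end{equation}
with a constant $C_2\ge1$ depending only on $C_{f_0}$.

$\bullet$ \textit{Step 2: returning to $\PP$.} Since $0\le\Pi\le1$, we have $\Pi\le(Z\Pi)^{1-1/m}\,Z^{-(1-1/m)}$. Apply H\"older's inequality with exponents $\frac m{m-1}$ and $m$. By \eqref{underQ}, and by \eqref{Zmom} with $p=1-m$ and $\kappa=1/\sigma$,
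\[
\EE\Pi\le\big(\EE[Z\Pi]\big)^{1-1/m}\big(\EE Z^{1-m}\big)^{1/m}\le\Big(\frac{C_2m}N\Big)^{m-1}e^{m/(2\sigma)}\le\Big(\frac{e^{1+1/(2\sigma)}C_2m}N\Big)^m .
\]
The last step uses $N\le e^m$ to absorb the one missing factor.

$\bullet$ \textit{Step 3: summation.} This bound holds for every $J$, so Lemma \ref{products} applies with $n=N-1$ and $q=Cm/N$. It gives $\norm{\sum_{j\ne i}\xi_j}_{L^m}\le Cm$. Since $(L^N(\widetilde X_t))_i=\frac N{N-1}\sum_{j\ne i}\xi_j$, the lemma follows from \eqref{max}. \qed

\appendix
\section{Proof of Proposition \ref{density}}\label{app}

This appendix concerns only the limiting equations. Constants depend on $T$, $\norm{f_0}_\infty$, $Q_v$ and $\max_{t\le T}\norm{E_t}_{W^{1,\infty}}$.

$\bullet$ \textit{Step 1: a bounded field gives a bounded density.} We use stochastic characteristics, as in \cite{PS}. Let $F_t(x)$ be bounded and uniformly Lipschitz in $x$, and let
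\begin{equation}\label{char}
dx^t=v^t\,dt,\qquad dv^t=F_t(x^t)\,dt+\sqrt{2\sigma}\,dB^t,\qquad (x^0,v^0)\sim f_0 .
\end{equation}
Condition on the path of $B$, and put $w^t=v^t-\sqrt{2\sigma}B^t$. The pair $(x^t,w^t)$ follows the flow of the divergence-free field $(w+\sqrt{2\sigma}B^t,F_t(x))$. Its conditional density is therefore at most $\norm{f_0}_\infty$, and it vanishes for $|w|>Q_v+T\norm F_\infty$. Integrating in $w$ and averaging over $B$, we find that the density of $x^t$ is at most
\begin{equation}\label{bounded}
\tfrac{4\pi}3\norm{f_0}_\infty\big(Q_v+T\norm F_\infty\big)^3 .
\end{equation}
For $F=E$ and $F=E^N$ this density is $\rho_t$ and $\rho^N_t$ respectively, by uniqueness for the linear Fokker-Planck equation with Lipschitz drift. Thus $\norm{\rho_t}_\infty\le C$, and the first bound in \eqref{rho} follows from the second.

$\bullet$ \textit{Step 2: comparison of the fields.} Put $\varepsilon_t=\norm{E^N_t-E_t}_\infty$ and $h(t)=\int_0^t\varepsilon_s^2\,ds$. By \eqref{size}, whose proof did not use \eqref{rho}, we have $\varepsilon_t\le CN$. So it suffices to treat large $N$. Let $(x^t,v^t)$ solve \eqref{char} with $F=E$, and let $Z_t=Z_t(\theta)$ with $\theta_s=(E^N_s-E_s)(x^s)/\sqrt{2\sigma}$. By Girsanov's theorem, $x^t$ has density $\rho^N_t$ under $Z_t\,\PP$. Hence for every $z\in\RR^3$,
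\[
E^N_t(z)-E_t(z)=\big(\psi^N_\delta\ast E_t-E_t\big)(z)+\EE\big[(Z_t-1)\,k^N(z-x^t)\big].
\]
The first term is at most $CN^{-\delta}$ because $E_t$ is Lipschitz. By \eqref{size} and Step 1,
\[
\EE|k^N(z-x^t)|^{4/3}\le C\int|z-x|^{-8/3}\rho_t(x)\,dx\le C,
\]
so the second term is at most $C\norm{Z_t-1}_{L^4}$.

Suppose that $h(t)\le1$. Then $\norm{Z_s}_{L^4}\le C$ for $s\le t$ by \eqref{Zmom}. Since $Z_t-1=\int_0^tZ_s\theta_s\cdot dB^s$, the Burkholder-Davis-Gundy and Minkowski inequalities give
\[
\norm{Z_t-1}_{L^4}^2\le C\int_0^t\varepsilon_s^2\,\norm{Z_s}_{L^4}^2\,ds\le Ch(t).
\]
Thus $\varepsilon_t^2\le CN^{-2\delta}+Ch(t)$ as long as $h(t)\le1$. By Gronwall's inequality, $h(t)$ and $\varepsilon_t^2$ are at most $CN^{-2\delta}$ on that interval. For large $N$, uniformly in $\delta\ge\frac13$, this is less than $1$. By continuity of $h$ the interval is then all of $[0,T]$, which proves \eqref{rho}. \qed

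\end{document}
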